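\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\Nst}{\mathcal N_{\mathrm{st}}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\TM}{\mathfrak T}

\begin{document}

\title{The contact manifold of null geodesics of Kerr spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
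The Kerr-star spacetime contains closed timelike curves, so the general theory of spaces of light rays does not apply to it. We determine its space of null geodesics up to a set of measure zero, for all $M>0$ and $a\neq0$. This space is a non-Hausdorff contact $5$-manifold. It is covered by the time translates of one Hausdorff open set, which contains every null geodesic that misses the ring singularity. We prove that this set is contactomorphic to the complement of a compact null set in a standard contact manifold: two copies of the space of light rays of Minkowski spacetime, joined by two contact $1$-handles. In particular it is tight. The contact structure detects the time machine: the Legendrian isotopy class of a distant sky contains a positive loop, and this sky becomes an unknot when the null set is put back.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

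\subsection{The Kerr black hole}
The Kerr metrics \cite{Kerr}, with mass $M$ and rotation parameter $a$, are the basic models of rotating black holes. Continued through the horizons and past the ring singularity, they acquire a second asymptotically flat end. Between the two ends lies Carter's \emph{time machine}, a region in which the orbits of the rotational symmetry are closed timelike curves \cite{Carter}.

Light behaves much better than this suggests. Sanzeni \cite{S1} proved that for $0<|a|<M$ no null geodesic of this extension, the Kerr-star spacetime, is closed or confined to a compact set. Closed timelike geodesics were excluded in \cite{S2}, and closed null geodesics for $|a|\ge M$ by Sanzeni and Mosani \cite{SM}. Charged particles in the Kerr--Newman spacetime, on the other hand, can have closed orbits \cite{CSS}.

These results concern one geodesic at a time. The question behind them \cite[\S1.3]{S1} concerns all light rays at once: \emph{what is the space of null geodesics of the Kerr spacetime?} We answer it up to a set of measure zero.

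\subsection{Results}
Fix $M>0$ and $a\neq 0$; the slow, extreme and fast cases are all allowed. Put $\cX=\R\times S^2$ and let $\Sigma\subset\cX$ be the ring. The Kerr-star spacetime is $K^*=\R\times(\cX\setminus\Sigma)$ with the metric of \S\ref{sec:kerr}.

A \emph{ray} is an inextendible future-directed null geodesic, up to parametrization. It is a \emph{ring ray} if it runs into the singularity at one of its ends. Ring rays lie in the equatorial hyperplane, so they form a set of measure zero. We give the set $\cN$ of all rays the quotient topology from the bundle of future null directions.

\begin{thm}\label{thm:A}
The space $\cN$ is a non-Hausdorff contact manifold of dimension five. It has a Hausdorff open subset $Y$, diffeomorphic to $ST^*(\cX\setminus\Sigma)$, which contains every ray that is not a ring ray and whose time translates cover $\cN$. If two distinct rays have no disjoint neighbourhoods, then one of them ends on the ring and the other starts from it.
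\end{thm}

The main result identifies the contact manifold $Y$. The space of light rays of Minkowski spacetime is the spherical cotangent bundle $ST^*\R^3$. Join two copies of it by two contact $1$-handles, that is, form the contact connected sum
\[
\Nst:=ST^*\R^3\;\#\;ST^*\R^3\;\#\;(S^1\times S^4),
\]
where $S^1\times S^4$ has its standard contact structure.

\begin{thm}\label{thm:B}
There is a contact embedding $\Phi\colon Y\to\Nst$ such that $\Nst\setminus\Phi(Y)$ is compact and has measure zero. In particular, $Y$ is tight.
\end{thm}

The two Minkowski summands come from the two ends of $K^*$. The two handles come from the northern and the southern disc spanning the ring. The model does not depend on $M$ or $a$.

The last result shows that $Y$ cannot be identified with a spherical cotangent bundle in the usual way. The \emph{sky} of an event is the set of rays through it. A Legendrian loop is \emph{positive} if the contact form is positive on its velocity. By a \emph{distant event} we mean one with $T=0$ and $r$ sufficiently large, where $T$ is the time coordinate of \S\ref{sec:kerr}.

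\begin{thm}\label{thm:C}
The sky $\Lambda$ of a distant event is an embedded Legendrian sphere in $Y$.
\begin{enumerate}
\item The Legendrian isotopy class of $\Lambda$ in $Y$ contains a positive loop. Consequently, if $\mathcal B$ is a connected non-compact $3$-manifold, no contact embedding $Y\to ST^*\mathcal B$ takes $\Lambda$ to a fibre.
\item In $\Nst$, the sphere $\Phi(\Lambda)$ is Legendrian isotopic to the standard unknot in a Darboux ball.
\end{enumerate}
\end{thm}

We do not describe the compact null set of Theorem \ref{thm:B} explicitly, and we do not treat the maximal extension with infinitely many blocks.

\subsection{Space of null geodesics}
The study of this space goes back to Penrose's twistor theory \cite{PR}. Low showed that for a strongly causal spacetime it is a contact manifold, possibly non-Hausdorff, and that for a globally hyperbolic one it is the spherical cotangent bundle of a Cauchy surface \cite{Low1,Low2}. Some causally simple spacetimes are treated in \cite{HS,Hedicke}. For non-causal spacetimes, the computations known to us concern examples in which all null geodesics are closed, such as those of \cite{MS}.

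Chernov and Nemirovski \cite{CN1,CN2} expressed causality through Legendrian isotopies of skies. Their theorem that fibres of spherical cotangent bundles of open manifolds admit no positive loops gives the second sentence of Theorem \ref{thm:C}(1).

\subsection{Geodesic motion in Kerr spacetimes}
We use Carter's separation of the geodesic equations \cite{Carter,ONeill}, in Mino's parametrization \cite{Mino}. The proofs rest on two constructions.

The first is a deformation. We interpolate linearly between the Kerr Hamiltonian and its mirror image under reversal of the rotation. The interpolating Hamiltonians are still separable. They have no singularity at the ring, and the one half-way describes a mechanical system on the complement of the time machine.

The second is a time function on phase space. There is none on $K^*$ itself, but we find one on the bundle of null directions, for the whole deformation at once. Its level sets form a family of contact manifolds, and Gray's method then produces $\Phi$.

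Several ingredients have earlier sources. The positivity of the time advance along spherical orbits of negative radius is the core of \cite{S1}. We need it for the deformed systems. Our proof uses a polynomial inequality from \cite{S1}, and replaces the elliptic integrals by an identity. The passage from invariant measures to Lyapunov functions is Sullivan's Hahn--Banach argument \cite{Sullivan}, which McDuff \cite{McDuff} applied to hypersurfaces of contact type. The contact form on a mechanical energy hypersurface is the one in \cite{HZ}. That crossing a saddle of the potential gives a contact connected sum is familiar from the three-body problem \cite{AFKP}.

\subsection{Organization of the paper}
Section \ref{sec:kerr} describes $K^*$. Section \ref{sec:geo} introduces the deformation and its equations of motion, and \S\ref{sec:prop} studies its recurrent orbits. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:A}, \S\ref{sec:B} and \S\ref{sec:C}. Two appendices contain the facts on Lyapunov functions and on mechanical systems that we use.

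\section{The Kerr-star spacetime}\label{sec:kerr}

We may assume $a>0$. On $\cX=\R\times S^2$ we use the coordinates $(r,\theta,\phi^*)$, and we set
\[
y=a\cos\theta,\qquad \rho^2=r^2+y^2,\qquad \Delta=r^2-2Mr+a^2,\qquad \Sigma=\{\rho=0\}.
\]

\begin{defn}[see \cite{ONeill}]
The \emph{Kerr-star spacetime} is $K^*=\R_{t^*}\times(\cX\setminus\Sigma)$ with the metric $\mathbf g$ given by
\[
\rho^2\mathbf g^{-1}=\Delta\,\partial_r^2+2\big((r^2+a^2)\partial_{t^*}+a\partial_{\phi^*}\big)\partial_r+\partial_\theta^2+\Big(a\sin\theta\,\partial_{t^*}+\frac{\partial_{\phi^*}}{\sin\theta}\Big)^2 .
\]
The null vector field $-\partial_r$ is future-directed.
\end{defn}

The \emph{horizons} $\{\Delta=0\}$ are totally geodesic null hypersurfaces. They lie in $r>0$ and are absent if $a>M$. Away from them, the Boyer--Lindquist coordinates $t,\phi$ are defined by $dt=dt^*-(r^2+a^2)\,dr/\Delta$ and $d\phi=d\phi^*-a\,dr/\Delta$. We write $\partial_\phi$ for $\partial_{\phi^*}$.

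\subsection{The time machine}
We have $\mathbf g(\partial_\phi,\partial_\phi)=\cA\sin^2\theta/\rho^2$, where
\[
\cA=(r^2+a^2)^2-\Delta(a^2-y^2)=(r^2+a^2)\rho^2+2Mr(a^2-y^2).
\]
The \emph{time machine} is $\TM=\{\cA<0\}\subset\cX$.

\begin{lem}\label{lem:TM}
Zero is a regular value of $\cA$. The closure $\overline\TM$ is a solid torus, obtained by rotating a disc in the strip $\{(r,\theta):0<\theta<\pi\}$. It meets $\{r\ge0\}$ exactly in $\Sigma$.
\end{lem}

\begin{proof}
On $\{r\ge0\}\setminus\Sigma$ we have $\cA>0$. Where $\Delta>0$,
\[
\cA/\Delta=y^2-q(r),\qquad q(r)=-r(r^3+a^2r+2Ma^2)/\Delta<a^2 .
\]
On $r\le0$ the function $q$ has two zeros, both simple, and it is positive exactly between them.
\end{proof}

\subsection{A time coordinate}
Fix $r_0>0$ with $\Delta>0$ on $(-\infty,2r_0]$. Let $\sigma(r)$ be a smooth function which equals $(r^2+a^2)/\Delta$ for $r\le r_0$, equals $1$ for $r\ge2r_0$, and lies between these two values otherwise. Put
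\[
T=t^*-\int_0^r\sigma\,dr .
\]
Up to constants, $T=t$ for $r\le r_0$ and $T=t^*-r$ for $r\ge 2r_0$.

\section{Geodesics in Kerr spacetimes}\label{sec:geo}

\subsection{Constants of motion}
We write a covector on $\R\times\cX$ as
\[
\zeta=-E\,dt^*+p\,dr+\varpi=-E\,dT+\eta,\qquad \eta=\xi\,dr+\varpi,\qquad \xi=p-\sigma E,
\]
where $\varpi=p_\theta\,d\theta+L\,d\phi^*$ is a covector on the round sphere. The Liouville form of a cotangent bundle is denoted by $\lambda$.

\begin{defn}
For $\kappa\in[0,1]$ define a Hamiltonian $H_\kappa$ on $T^*(\R\times\cX)$ by
\begin{gather*}
2H_\kappa=\Delta p^2-2Pp+K,\\
P=Er^2+b,\qquad b=a^2E-\kappa aL,\qquad K=|\varpi|^2-2\kappa aEL+a^2E^2\sin^2\theta .
\end{gather*}
\end{defn}

Then $2H_1=\rho^2\mathbf g^{-1}$, so off the ring the orbits in $\{H_1=0\}$ are the null geodesics of $K^*$. The Hamiltonian $H_0$ is the mean of $H_1$ and its image under $L\mapsto-L$. Note that each $H_\kappa$ is smooth over the ring as well.

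The functions $E$, $L$ and $K$ are constants of motion of $H_\kappa$. Hence so are $b$ and
\[
w=2Eb-K,\qquad G=b^2-a^2K,\qquad c=(1-\kappa^2)a^2L^2\ge0 .
\]
For $\kappa=1$ we have $G=-a^2Q$, where $Q$ is the Carter constant. Since
\begin{equation}\label{eq:K}
K=p_\theta^2+\frac{(\kappa L-aE\sin^2\theta)^2+(1-\kappa^2)L^2}{\sin^2\theta},
\end{equation}
we have $K\ge0$. In the variables $(E,\eta)$,
\begin{equation}\label{eq:HT}
2H_\kappa=\Delta\xi^2+|\varpi|^2+2(\Delta\sigma-r^2-a^2)\xi E-VE^2+2\kappa aL\big(\xi+(\sigma-1)E\big),
\end{equation}
where $V=2(r^2+a^2)\sigma-\Delta\sigma^2-a^2\sin^2\theta$. For $r\le r_0$ we have $V=\cA/\Delta$, and for $r\ge2r_0$ we have $V=\rho^2+2Mr$. In between, $V$ is concave in $\sigma$. Therefore $V>0$ outside $\overline\TM$.

\subsection{Equations of motion}
A prime denotes the derivative along the Hamiltonian flow of $H_\kappa$, whose parameter we call $\tau$. On $\{H_\kappa=0\}$, Hamilton's equations and \eqref{eq:K} give $r'=\Delta p-P$ and
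\begin{align}
r'^2&=P^2-K\Delta=E^2r^4+wr^2+2MKr+G=:R(r), & r''&=\tfrac12R_r(r),\label{eq:r}\\
y'^2&=K(a^2-y^2)-(Ey^2-b)^2-c=-E^2y^4+wy^2-G-c, & y''&=-2E^2y^3+wy,\label{eq:y}\\
(t^*-r)'&=\rho^2E+2Mrp, & t'&=\rho^2E+2MrP/\Delta .\label{eq:t}
\end{align}
We shall often use
\begin{equation}\label{eq:basic}
\rho^2E=P+(Ey^2-b),\qquad (Ey^2-b)^2\le K(a^2-y^2),\qquad K\Delta\le P^2 .
\end{equation}

\subsection{Future cones}
Suppose that $\zeta\neq0$, $H_\kappa(\zeta)=0$, $\rho=0$ and $K=0$. By \eqref{eq:basic} and \eqref{eq:K} we get $b=P=p=p_\theta=0$ and $(1-\kappa^2)L=0$. Since $\zeta\ne0$, this forces $\kappa=1$ and $L=aE\ne0$. We call these covectors \emph{singular}. They are rest points of the flow.

\begin{defn}
Let $\cC_\kappa$ be the set of non-singular $\zeta$ with $H_\kappa(\zeta)=0$ for which $p>0$, or $p=0$ and $E>0$. Let $\cC=\bigcup_\kappa\{\kappa\}\times\cC_\kappa$.
\end{defn}

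Off the ring, $\cC_1$ consists of the covectors dual to future null vectors of $K^*$.

\begin{lem}\label{lem:cone}
The set of all $(\kappa,\zeta)$ with $\zeta$ a non-zero, non-singular zero of $H_\kappa$ is the disjoint union of the relatively open sets $\cC$ and $-\cC$. On $\cC$ we have $P>0$ wherever $\Delta>0$.
\end{lem}

\begin{proof}
If $p=0$, then $K=0$, so $E\neq0$, $\rho\ne0$ and $P=\rho^2E$. Thus the two sets partition the zeros. Near a point with $p=0$ and $E>0$ we have $P>0$, and the equation $p(2P-\Delta p)=K\ge0$ forces $p\geq0$. So $\cC$ is open. If $p>0$ and $\Delta>0$, then $2Pp=\Delta p^2+K>0$.
\end{proof}

Let $Y_\kappa$ and $\cY$ be the quotients of $\cC_\kappa$ and $\cC$ by positive dilations of $\zeta$ and by translations of $T$. The singular covectors give two circles $\cS_\pm$, on which $\pm E>0$. Put $\cS=\cS_+\cup\cS_-$. By Lemma \ref{lem:cone}, the set $\cY\cup\cS$ is closed in the bundle of directions of $(E,\eta)$ over $[0,1]\times\cX$. In particular, $r$ is a proper function on $\cY\cup\cS$.

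\section{Properties of null geodesics in Kerr spacetimes}\label{sec:prop}

All statements of this section hold for every $\kappa\in[0,1]$.

\subsection{Outside the time machine}

\begin{lem}\label{lem:out}
The following hold on $\cC_\kappa$.
\begin{enumerate}
\item $E>0$ wherever $r\le0$ and $\rho\neq0$.
\item $t'>0$ wherever $\Delta>0$ and $\cA>0$. Also $T'>0$ over $\cX\setminus\overline\TM$.
\item For large $|r|$, uniformly in $\kappa$, we have $|r'|\le2T'$, and the map $\zeta\mapsto\eta$ identifies $Y_\kappa$ with $ST^*\cX$.
\end{enumerate}
\end{lem}

\begin{proof}
Where $\Delta>0$, \eqref{eq:basic} gives
\begin{equation}\label{eq:Elow}
\rho^2E\ge P\Big(1-\sqrt{(a^2-y^2)/\Delta}\Big),\qquad t'\ge\frac P\Delta\Big(r^2+a^2-\sqrt{\Delta(a^2-y^2)}\Big).
\end{equation}
This proves (1), because $\Delta-(a^2-y^2)=\rho^2-2Mr$. It also proves the first claim of (2). Next,
\[
2p\,(t^*-r)'=(\rho^2+2Mr)p^2+\big[(a^2-y^2)p^2+2p(Ey^2-b)+K\big],
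\]
and the bracket is non-negative by \eqref{eq:basic}. If $p=0$, then $(t^*-r)'=\rho^2E>0$. So $(t^*-r)'>0$ for $r>0$. As $T'$ is a convex combination of $t'$ and $(t^*-r)'$, (2) follows.

For large $|r|$, \eqref{eq:t} and \eqref{eq:Elow} give $T'\ge P/2\ge|r'|/2$. There the form \eqref{eq:HT} is positive definite on $\{E=0\}$, and $V>0$. So for $\eta\neq0$ the equation $H_\kappa=0$ has two simple roots $E$, at which $T'=-\partial_EH_\kappa$ has opposite signs. By (2), exactly one of them belongs to $\cC_\kappa$.
\end{proof}

\subsection{Orbits which meet the ring}

\begin{lem}\label{lem:ring}
At a point of $\cC_\kappa$ over $\Sigma$ we have $r'=y'=0$ and $r''=MK>0$. The orbit through this point has $y\equiv0$.
\end{lem}

\begin{proof}
At such a point $r'^2=G$ and $y'^2=-G-c$, so both vanish. We have $K>0$ because the point is not singular. The rest follows from the second order equations in \eqref{eq:r} and \eqref{eq:y}.
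\end{proof}

So the flow of $H_1$ reflects these equatorial rays at the ring, much as collision orbits are reflected in the regularized Kepler problem.

\subsection{Orbits of negative radius}

\begin{lem}\label{lem:neg}
Consider an orbit in $\cC_\kappa$.
\begin{enumerate}
\item If $G\le0$, then $r''<0$ wherever $r<0$.
\item If $G>0$, then $E\neq0$, $y$ is bounded away from $0$, and $R>0$ on $[0,\infty)$. Either $(r'^2)''>0$ along the whole orbit, or $r$ is a negative constant.
\item If $G>0$ and $r$ is constant, normalize $E=1$. Then $\big(T+y'/(2y)\big)'$ is bounded below by a positive constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $E>0$ by Lemma \ref{lem:out}. The function $R/r^2=E^2r^2+w+2MK/r+G/r^2$ has negative derivative on $r<0$. So $R_r<0$ wherever $r<0$ and $R\ge0$.

(2) By \eqref{eq:y} we have $wy^2\ge G$. Hence $w>0$, $E\ne0$, and $y$ stays away from $0$. It follows that $R>0$ on $[0,\infty)$ and that $R_{rr}>0$. Now $(r'^2)''=2r''^2+R_{rr}r'^2$. If this vanishes once, then $r$ is constant and equal to a root of $R$.

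(3) We have $R=R_r=0$ with $r<0$, that is, $P^2=K\Delta$ and $2rP=K(r-M)$. Since $P>0$, this gives
\[
\frac P\Delta=\frac{2r}{r-M},\qquad K=\frac{4r^2\Delta}{(r-M)^2},\qquad T'=y^2+B,\qquad B:=\frac{r^2(r+3M)}{r-M}.
\]
From $rR_r-2R=0$ we get $G=r^4-MKr$. Hence, as in \cite{S1},
\[
G-B^2=-\frac{4Mr^3(3r^2+a^2)}{(r-M)^2}>0 .
\]
By \eqref{eq:y}, $(y'/y)'=-y^2+(G+c)/y^2$. Therefore
\[
\Big(T+\frac{y'}{2y}\Big)'=B+\frac12\Big(y^2+\frac{G+c}{y^2}\Big)\ge B+\sqrt G>0. \qedhere
\]
\end{proof}

\begin{cor}
The differential $dH_\kappa$ does not vanish on $\cC_\kappa$. Thus $\cY$ is a smooth manifold with boundary, and $\kappa\colon\cY\to[0,1]$ is a submersion.
\end{cor}

\begin{proof}
A zero of $dH_\kappa$ is a rest point, so $T'=r''=0$ there. Lemmas \ref{lem:out} and \ref{lem:ring} give $r<0$. This contradicts Lemma \ref{lem:neg}(1) if $G\le0$, and Lemma \ref{lem:neg}(3) if $G>0$.
\end{proof}

\subsection{Invariant measures}
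Choose a smooth positive function $\nu$ on the non-zero covectors which is homogeneous of degree one, does not depend on $T$ or $\phi^*$, and equals $T'$ on $\cC$ for large $|r|$. Dividing the Hamiltonian vector fields by $\nu$ gives a vector field $X$ on $\cY$. It extends smoothly by zero to $\cS$, and it is complete by Lemma \ref{lem:out}(3). It also lifts to $\cC/\R_+=\R_T\times\cY$. The function $XT=T'/\nu$ is bounded on $\cY$ and equals $1$ for large $|r|$.

\begin{prop}\label{prop:measure}
Every non-zero finite $X$-invariant measure $\mu$ on $\cY$ satisfies $\int XT\,d\mu>0$.
\end{prop}

\begin{proof}
Almost every orbit is recurrent in both time directions. An orbit with $G\le0$ that meets $\{r<0\}$ is not, by Lemma \ref{lem:neg}(1). An orbit with $G>0$ and non-constant $r$ is not either, because $(r'^2)'/|E|^3$ is a continuous function on $\{G>0\}\subset\cY$ which increases strictly along it. So $\mu$ is carried by two invariant sets.

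The first consists of the orbits with $G\le0$ that stay in $\{r\ge0\}$. There $XT\ge0$, with equality only over $\Sigma$. By Lemma \ref{lem:ring} each orbit meets $\Sigma$ at isolated times, so $XT>0$ almost everywhere on this set.

The second consists of the orbits of Lemma \ref{lem:neg}(3). Along each of them $y'/y$ and $\nu$ are bounded, so the time average of $XT$ is positive. Birkhoff's ergodic theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Strategy of the proof}
We correct $T$ by a function of the position and the direction, so that it increases along every orbit.

\begin{prop}\label{prop:F}
There are a number $\ell$ and a smooth, bounded, rotation invariant function $f\colon\cY\to\R$, vanishing for $|r|\ge\ell$, such that $F=T+f$ satisfies $XF>0$.
\end{prop}

Away from $\cS$ this will follow from Proposition \ref{prop:measure} by duality. The set $\{XT\le0\}$ accumulates at $\cS$, however, so there the correction has to be constructed by hand. The set $Y$ will be the zero level of $F$ for $\kappa=1$.

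\subsection{The singular circles}
For small $\delta>0$ consider the punctured neighbourhoods
\[
U_\pm=\{\pm E>0,\ \max(|r|,\,|y|,\,|b/E|,\,K/E^2)<\delta\}\subset\cY
\]
of $\cS_\pm$. On them we normalize $E=\pm1$, and we have $T'=t'$ and $P>0$. Constants denoted by $C$ do not depend on $\delta$. Put $W=r'^2+y'^2$ and $\rho\rho'=rr'+yy'$. Equations \eqref{eq:r} and \eqref{eq:y} give
\begin{align}
W+c&=\rho^2(r^2-y^2+w)+2MKr,\label{eq:W}\\
(\rho\rho')'&=W+\rho^2(2r^2-2y^2+w)+MKr\ \ge\ \tfrac12\rho^2(w+3r^2-3y^2).\label{eq:vir}
\end{align}
The inequality holds because the right side of \eqref{eq:W} is non-negative.

Fix $s_0\in(0,\frac1{10})$ and a smooth function $\psi\colon[0,\infty)\to[0,2]$ such that $\psi=2$ on $[0,s_0]$, $\psi=0$ on $[\frac1{10},\infty)$, and $|s\psi_s|\le\frac1{100}$. This is possible when $s_0$ is small. On $U_+$ define
\[
f_*=\psi(s)\,s'\quad\text{with }s=\rho^2/b\quad\text{if }b>0,\qquad\qquad f_*=0\quad\text{if }b\le0 .
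\]
If $b=0$, then $r^2=P>0$. So $f_*$ vanishes near $\{b=0\}$ and is smooth.

\begin{lem}\label{lem:plus}
If $\delta$ is small, then the following hold on $U_+$.
\begin{enumerate}
\item $|f_*|\le C\sqrt{|b|}$.
\item $2M|r|P/\Delta\le3\rho^2$ wherever $r<0$.
\item $(t+f_*)'\ge\rho^2/2$.
\item $(t+f_*+\varepsilon r')'>0$ for every sufficiently small $\varepsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $b>0$ and $s\le\frac1{10}$. Then $P\le1.1\,b$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:Kb}
0.81\,b^2/a^2\le K\le Cb^2\le b/10 .
\end{equation}
Hence $w\ge1.9\,b$, and \eqref{eq:vir} gives $s''\ge1.6\,\rho^2$. Also $s'^2\le4sW/b$, so
\begin{equation}\label{eq:fstar}
f_*'\ge1.6\,\psi\rho^2-4|s\psi_s|\,W/b .
\end{equation}
By \eqref{eq:W},
\begin{equation}\label{eq:Wb}
W\le2.1\,b\rho^2+Cb^2\rho .
\end{equation}
In particular $W\le Cb^2$, which proves (1). For the other claims we distinguish two regions.

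\emph{Inner region: $\rho^2<s_0b$.} If $r<0$, then $\Delta\ge a^2$, and \eqref{eq:W} gives $2M|r|K\le2.1\,b\rho^2$. With \eqref{eq:Kb} we get
\[
\frac{2M|r|P}{\Delta}\le\frac{2.1\cdot1.1}{0.81}\,\rho^2\le3\rho^2 .
\]
This is (2), and it shows that $t'\ge-2\rho^2$. As $f_*'\ge3.2\,\rho^2$ by \eqref{eq:fstar}, (3) follows. Finally $r''=2r^3+wr+MK\ge0.81\,Mb^2/a^2-Cb\rho$. For small $\varepsilon$ the quadratic form $\rho^2/2+\varepsilon(0.81\,Mb^2/a^2-Cb\rho)$ in $(\rho,b)$ is positive definite. This proves (4).

\emph{Outer region: $\rho^2\ge s_0b$.} If $b\le0$, then $|b|<r^2$ because $P>0$. So in all cases $\rho>0$ and $|b|+P+K\le C\rho^2$. Thus $2M|r|P/\Delta\le C\rho^3\le\rho^2/10$, which gives (2) and $t'\ge0.9\,\rho^2$. Where $\psi_s\neq0$, \eqref{eq:Wb} gives $W\le3b\rho^2$ for small $\delta$. Hence $f_*'\ge-0.12\,\rho^2$, and (3) follows. Since $r''\ge-C\rho^3$, so does (4).
\end{proof}

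\begin{lem}\label{lem:minus}
If $\delta$ and $\varepsilon>0$ are small, then $(t+\varepsilon r')'>0$ on $U_-$.
\end{lem}

\begin{proof}
Here $r\ge0$ by Lemma \ref{lem:out}(1). We have $b=P+r^2>0$ and $w=-2b-K$. From \eqref{eq:W} and \eqref{eq:basic},
\[
2P\rho^2\le(2b-r^2)\rho^2\le2MKr\le2MrP^2/\Delta .
\]
Hence $t'=2MrP/\Delta-\rho^2\ge MrP/\Delta$. By \eqref{eq:basic} we also have $K\ge b^2/a^2>0$. For small $\delta$ this gives $P\ge\sqrt{K\Delta}\ge b/2$; moreover $\Delta\le a^2$ and $K\le P^2/\Delta\le b$. Therefore $t'\ge Mrb/(2a^2)$ and $r''\ge MK-3rb$. Any $\varepsilon\le M/(6a^2)$ will do.
\end{proof}

\subsection{The time function}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Put $f_*=0$ on $U_-$. Choose a smooth rotation invariant cut-off function $\chi$ which equals $1$ near $\cS$ and has compact support in $U_+\cup U_-\cup\cS$. Set
\[
f_1=\chi\,(f_*+\varepsilon r'),\qquad h=X(T+f_1).
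\]
The function $f_1$ is bounded. By Lemmas \ref{lem:plus} and \ref{lem:minus}, $h>0$ near $\cS$. As $h=1$ for large $|r|$, the set $\{h\le0\}$ is compact in $\cY$.

Let $I_\infty$ be the union of the orbits whose closure meets $\cS$. On such an orbit $\kappa=1$, $E\ne0$ and $b=K=0$. Hence $y\equiv0$, and $E>0$ because $P=Er^2$ is positive near the ring. With $E=1$ we have $r\neq0$, $r'=\pm r^2$, $r''=2r^3$ and $f_*=0$. For $r\le r_0$ we have $T'=r^2(r^2+a^2)/\Delta$, and for $r>0$ we know that $T'>0$. Since $|(\chi r')'|$ is at most a constant times $r^2$, we can fix $\varepsilon$ so small that $h>0$ on $I_\infty$.

We now check the hypothesis of Proposition \ref{prop:HB}. Let $\mu\ne0$ be an invariant Radon measure with $h\in L^1(\mu)$. Fix a metric near $\cS$, and let $I_j$ be the closed invariant set formed by the orbits that stay at distance at least $1/j$ from $\cS$. The set $\cY$ is the disjoint union of $I_\infty$ and the invariant sets $I_j\setminus I_{j-1}$, where $I_0=\emptyset$.

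Outside a compact subset of $I_j$ we have $h=1$, so $\mu(I_j)<\infty$. Near $I_j$ the function $f_1$ agrees with a smooth function of compact support, so $Xf_1$ has integral zero over $I_j\setminus I_{j-1}$. By Proposition \ref{prop:measure}, $h$ has positive integral over each of these sets that has positive measure. The same is true of $I_\infty$. Hence $\int h\,d\mu>0$.

Proposition \ref{prop:HB} now gives $f_2\in C_c^\infty(\cY)$ with $h+Xf_2>0$. We average $f_2$ over rotations and put $f=f_1+f_2$.
\end{proof}

We take $\ell$ so large that Lemma \ref{lem:out}(3) and $XF=1$ hold for $|r|\ge\ell$.

\begin{cor}\label{cor:range}
Along any orbit in $\R\times\cY$, the function $F$ tends to $+\infty$ in the future, unless the orbit converges to $\cS$ in $\cY$. The same holds with $-\infty$ in the past.
\end{cor}

\begin{proof}
The field $X$ is bounded near $\cS$. So a half-orbit which does not converge to $\cS$ spends an infinite time outside some neighbourhood of $\cS$. There $XF$ has a positive lower bound.
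\end{proof}

\subsection{The space of rays}\label{sec:rays}
We identify $Y_\kappa$ with $\{F=0\}\subset\cC_\kappa/\R_+$. Since the Poisson bracket of $H_\kappa$ and $F$ does not vanish, $\cC_\kappa\cap\{F=0\}$ is a symplectic submanifold of $T^*(\R\times\cX)$. It is invariant under dilations. So the Liouville form, restricted to $\nu=1$, is a contact form on $Y_\kappa$, namely
\begin{equation}\label{eq:alpha}
\alpha=E\,df+\eta .
\end{equation}
For $|r|\ge\ell$ it defines the canonical contact structure of $ST^*\cX$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The rays are the maximal pieces of orbits in $\R\times Y_1$ that do not lie over $\Sigma$. Let $Y\subset Y_1$ be the open set $\{\rho\ne0\}$. It is transverse to the flow and meets each ray at most once, because $F$ increases strictly. Hence $Y$ maps homeomorphically onto an open subset of $\cN$, with which we identify it.

The other levels of $F$ are the time translates of $Y$, and they cover $\cN$. The transition maps are given by the flow. They are therefore smooth and preserve $\ker\lambda$. So $\cN$ is a contact manifold.

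By Corollary \ref{cor:range}, $F$ is bounded above on a ray only if the ray ends on the ring, and bounded below only if it starts there. In particular, every ray that is not a ring ray lies in $Y$. Ring rays are equatorial, by Lemma \ref{lem:ring} and the description of $I_\infty$.

Two distinct rays on which $F$ takes a common value lie in one translate of $Y$, and so have disjoint neighbourhoods. If instead the two ranges of $F$ are disjoint, then one is bounded above and the other below. This proves the last claim of the theorem.

The set $\cC_1$ has points over $\Sigma$: take $b>0$, $p=b/a^2$ and $p_\theta=0$. By Lemma \ref{lem:ring}, the orbit through such a point contains a ray which ends there and a ray which starts there. They are distinct, as their ranges of $F$ are disjoint. Nearby non-equatorial orbits are rays that converge to both. So $\cN$ is not Hausdorff.

Finally, $Y$ is diffeomorphic to the bundle of future null directions along $\{T=0\}$. This is the sphere bundle of the orthogonal complement of a timelike vector field, a stably trivial bundle of rank three. Over the open $3$-manifold $\cX\setminus\Sigma$ such a bundle is trivial, and so is $T^*(\cX\setminus\Sigma)$.
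\end{proof}

\begin{rem}
The function $F$ rules out null geodesics confined to a compact set, which recovers the theorems of \cite{S1} and their analogues for $|a|\ge M$. It also shows that they are stable. Extend $F$ to a neighbourhood of the null cone. Its derivative stays positive along the null geodesics of any metric that equals $\mathbf g$ outside a given compact subset of $K^*$ and is sufficiently $C^1$-close to $\mathbf g$.
\end{rem}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Strategy of the proof}
We transport $Y_1$ into $Y_0$ by Gray's method. The family $Y_\kappa$ degenerates only at $\cS$, which lies over $\kappa=1$. So the transport can be carried out from $\kappa=1$ downwards, though not always in the other direction. We then show that the points of $Y_0$ which are missed form a null set, and we identify $Y_0$ with $\Nst$.

\subsection{The embedding}
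Formula \eqref{eq:alpha} defines a $1$-form on all of $\cY$, which is a contact form on each $Y_\kappa$. There is a unique vector field $\Gamma$ on $\cY$ with
\[
d\kappa(\Gamma)=1,\qquad\alpha(\Gamma)=0,\qquad d\alpha(\Gamma,\cdot)=0\ \text{ on }\ker\alpha\cap\ker d\kappa .
\]
Then $\mathcal L_\Gamma\alpha$ is a linear combination of $\alpha$ and $d\kappa$. So the flow of $\Gamma$ maps open subsets of one $Y_\kappa$ contactomorphically into another. The field $\Gamma$ is rotation invariant, and it does not change when $\alpha$ is multiplied by a positive function.

The part $\{|r|\ge\ell\}$ of $\cY$ is identified with a subset of $[0,1]\times ST^*\cX$, and there $\Gamma=\partial_\kappa$. Hence $r$ is bounded on each trajectory. For $\kappa_1<1$, the function $r$ is proper on $\cY\cap\{\kappa\le\kappa_1\}$. So every trajectory extends over $\kappa\in[0,1)$, including those that start on $Y_1$. Flowing from $\kappa=1$ to $\kappa=0$ gives a contact embedding
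\[
\Phi_0\colon Y_1\to Y_0,
\]
which is the identity of $ST^*\cX$ for $|r|\ge\ell$.

The set $Z=Y_0\setminus\Phi_0(Y_1)$ is closed and lies in $\{|r|\le\ell\}$, so it is compact. The trajectory of a point of $Z$ has no accumulation point in $\cY$ as $\kappa\to1$. It therefore converges to $\cS$.

\subsection{The complement of the image}

\begin{prop}\label{prop:null}
The set $Z$ has measure zero.
\end{prop}

\begin{proof}
Since $f$ is rotation invariant, $\alpha(\partial_\phi)=L$. The flow of $\Gamma$ commutes with rotations and preserves $\alpha$ on the fibres up to a positive factor. It therefore preserves the sign of $L$. On $\{L\ne0\}$ it preserves the form $\beta=\alpha/|L|$ on the fibres, and hence the measure $\operatorname{vol}=|\beta\wedge(d\beta)^2|$. As $L\neq0$ on $\cS$, we have $Z\subset\{L\ne0\}$.

Near $\cS$ we normalize $L=\pm1$ and write $\eta=\xi\,dr+\eta_y\,dy\pm d\phi^*$. After division by rotations, $\cS_\pm$ becomes a point of the space $\R^5$ with coordinates $(r,y,\xi,\eta_y,E)$. The quotient $\bar Y_\kappa$ of $Y_\kappa$ is part of a real algebraic hypersurface whose degree is bounded independently of $\kappa$. Each of its five coordinate projections has boundedly many preimages over almost every point. So its $4$-dimensional area in a ball of radius $2\epsilon$ is at most $C\epsilon^4$.

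On $\bar Y_\kappa$ the form $d\beta$ is symplectic and equals
\[
dE\wedge df+\omega_0,\qquad\omega_0=d\xi\wedge dr+d\eta_y\wedge dy .
\]
Let $\chi\colon\R^5\to[0,1]$ equal $1$ on the ball of radius $\epsilon$ about $\cS_\pm$, be supported in the ball of radius $2\epsilon$, and satisfy $|d\chi|\le2/\epsilon$. For $\kappa<1$ its support meets $\bar Y_\kappa$ in a compact set. Stokes' theorem gives
\[
\Big|\int_{\bar Y_\kappa}\chi\,(d\beta)^2\Big|\le\Big|\int_{\bar Y_\kappa}\chi\,\omega_0^2\Big|+2\Big|\int_{\bar Y_\kappa}f\,d\chi\wedge dE\wedge\omega_0\Big|\le C\epsilon^3,
\]
because $f$ is bounded. Thus the $\epsilon$-neighbourhood of $\cS$ meets each $Y_\kappa$ with $\kappa<1$ in a set of volume at most $C\epsilon^3$.

Let $Z_n$ be the set of points of $Z$ whose trajectories lie in this neighbourhood for all $\kappa\ge1-1/n$. Then $\operatorname{vol}(Z_n)\le C\epsilon^3$, and $Z$ is the increasing union of the $Z_n$. So $\operatorname{vol}(Z)\le C\epsilon^3$ for every small $\epsilon$.
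\end{proof}

\subsection{The case $\kappa=0$}
Put $D=\cX\setminus\TM$. We compare $Y_0$ with the contact manifold $\cE(D)$ of Appendix \ref{app:mech}.

\begin{prop}\label{prop:Y0}
There is a contactomorphism $Y_0\to\cE(D)$ which is the identity of $ST^*\cX$ for large $|r|$.
\end{prop}

\begin{proof}
For $r\le r_0$, \eqref{eq:HT} reads $2H_0=\Delta\xi^2+|\varpi|^2-VE^2$, and $P=(r^2+a^2)E>0$. So over this region
\[
Y_0=\{|\eta|^2=V\},\qquad|\eta|^2:=\Delta\xi^2+|\varpi|^2 .
\]
Extend this Riemannian metric from $\{r\le r_0\}$ to $\cX$. By Lemma \ref{lem:TM}, $V$ is a defining function of $D$, and we use these data to form $\cE(D)$.

For $r>0$, the quadratic $2H_0$ in $E$ has discriminant $4(\cA\xi^2+V|\varpi|^2)$, which is positive for $\eta\ne0$. As in Lemma \ref{lem:out}(3), the map $\zeta\mapsto\eta$ identifies $Y_0$ with $ST^*\cX$ over $\{r>0\}$. The same is true of $\cE(D)$. Together these identifications give a diffeomorphism $Y_0\to\cE(D)$.

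Let $\tilde f$ be the function \eqref{eq:ftilde}, with support in $\{r<r_0\}$. Then $(T+\tilde f)'>0$ on $\cC_0$. The diffeomorphism is a contactomorphism when $Y_0$ is given the form $E\,d\tilde f+\eta$. Both $\{T+f=0\}$ and $\{T+\tilde f=0\}$ meet every orbit in $\R\times Y_0$ transversally and exactly once, since the derivatives of the two functions along $X$ have positive lower bounds. The flow therefore gives a contactomorphism between them. It is the identity for large $|r|$, where $f=\tilde f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:Y0} and \ref{prop:handles}, $Y_0$ is contactomorphic to $\Nst$. Let $\Phi$ be the composition of $\Phi_0|_Y$ with this contactomorphism. The set $Y_0\setminus\Phi_0(Y)$ is closed and lies in $\{|r|\le\ell\}$, so it is compact. It is the union of $Z$ and the image of $Y_1\setminus Y$. The latter is two-dimensional by Lemma \ref{lem:ring}, and $Z$ is null by Proposition \ref{prop:null}.

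The manifold $\Nst$ is an open subset of $ST^*S^3\,\#\,ST^*S^3\,\#\,(S^1\times S^4)$, which is Stein fillable \cite{CE}. A Stein fillable contact manifold is not overtwisted \cite{Nied,BEM}, and so neither is any of its open subsets.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Here $\kappa=1$. We shall move a distant event into the time machine along a path just above the equatorial hyperplane. We first check that its sky stays embedded.

\subsection{Skies near the equatorial hyperplane}

\begin{lem}\label{lem:loop}
There is $\epsilon>0$ such that no ray passes twice through an event with $r\ge-\epsilon$ and $|y|\le\epsilon$.
\end{lem}

\begin{proof}
Consider a segment of a ray which starts and ends at such an event.

\emph{Step 1: a lower bound.} By Lemma \ref{lem:out}, the segment enters $\{r<0\}$, and we may normalize $E=1$. Horizons can only be crossed inwards, so $\Delta>0$ along the segment. In Boyer--Lindquist coordinates, Hamilton's equations and $H_1=0$ give
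\begin{equation}\label{eq:phi}
\phi'=\frac{L\rho^2}{(r^2+a^2)\sin^2\theta}+\frac{2MarP}{(r^2+a^2)\Delta},\qquad t'-L\phi'=\frac{r'^2}\Delta+\theta'^2 .
\end{equation}
If $L=0$, the term $L\phi'$ is absent. The functions $r$ and $\theta$ are not both constant, since Lemma \ref{lem:neg} would then give $t'>0$. As $\int t'\,d\tau=0$, we conclude that $L\neq0$ and $L\int\phi'\,d\tau<0$.

Recall that $t'>0$ for $r\ge0$. If $L<0$, then also $t'\ge L\phi'>0$ for $r<0$, which is impossible. So $L>0$. Since the segment closes up, $\int\phi'\,d\tau\le-2\pi$. By \eqref{eq:phi},
\begin{equation}\label{eq:J}
J:=\int_{\{r<0\}}\frac{2M|r|P}{\Delta}\,d\tau\ \ge\ 2\pi a .
\end{equation}
If $b\le0$, then $P\le r^2$, and again $t'>0$ for $r<0$. Thus $0<b=a^2-aL<a^2$.

\emph{Step 2: the segment stays near $\{r\ge0\}$.} At the base event, \eqref{eq:y} gives $G\le wy^2\le2a^2\epsilon^2$. At an interior negative minimum of $r$ we have $R=0$ and $R_r\ge0$. There
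\[
0\ge rR_r-2R=2r^4-2MKr-2G,
\]
so $r^4\le G$. Hence $r\ge-\epsilon_1$ on the whole segment, where $\epsilon_1\to0$ as $\epsilon\to0$. The bound $K\le P^2/\Delta$, applied at a point with $r<0$, shows that $K$ is bounded.

\emph{Step 3: a contradiction.} Suppose that such segments exist for a sequence $\epsilon\to0$. We may assume that $K\to K_\infty$.

If $K_\infty>0$, then eventually $r''\ge MK_\infty/2$ wherever $r\le0$. By Lemma \ref{lem:neg}, $G>0$ and there are no turning points in $\{r\ge0\}$. So $r<0$ holds on a single interval, whose length is $O(\sqrt{\epsilon_1})$. Hence $J\to0$.

If $K_\infty=0$, then $b^2=a^2K+G\to0$, and $y\to0$ uniformly by \eqref{eq:basic}. So eventually the part of the segment with $|r|<\delta$ lies in $U_+$. Extend $f_*$ by zero to the rest of the segment, where $r\ge\delta$ and $t'>0$. Lemma \ref{lem:plus} gives
\[
J\le3\int_{\{r<0\}}\rho^2\,d\tau\le6\int(t+f_*)'\,d\tau\le12\sup|f_*|\le C\sqrt b\to0 .
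\]
Both cases contradict \eqref{eq:J}.
\end{proof}

\subsection{The positive loop and the unknot}

\begin{proof}[Proof of Theorem \ref{thm:C}]
An event with $T=0$ and $r\ge\ell$ has $F=0$ on all its null directions. Its sky $\Lambda$ is therefore a fibre of $ST^*\cX$ in $Y$. All these fibres are Legendrian isotopic.

(1) Take $\epsilon$ as in Lemma \ref{lem:loop}, so small that $\cA<0$ at $(r,y)=(-\epsilon,0)$. Choose $y_1\in(0,\epsilon]$ with $\cA<0$ at $(-\epsilon,y_1)$. Consider the events with $T=0$, $y=y_1$, $\phi^*=0$ and $-\epsilon\le r\le\ell$.

No ray through them is equatorial, so their skies lie in $Y$. Each sky is a Legendrian immersion of the sphere of null directions, because that sphere is transverse to the flow and $\lambda$ vanishes on it. By Lemma \ref{lem:loop} these immersions are embeddings. So $\Lambda$ is Legendrian isotopic in $Y$ to the sky $\Lambda_1$ of an event at which $\partial_\phi$ is timelike.

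On $\Lambda_1$ the function $L=\alpha(\partial_\phi)$ has no zeros. One full rotation about the axis, in the appropriate direction, is thus a positive loop based at $\Lambda_1$.

By \cite[Corollary 8.1]{CN2}, if the universal cover of a connected manifold $\mathcal B$ of dimension at least two is non-compact, then the Legendrian isotopy class of the fibre of $ST^*\mathcal B$ contains no positive loop. This gives the second claim. If the embedding reverses the co-orientation, we reverse the loop.

(2) The embedding $\Phi_0$ and the contactomorphism of Proposition \ref{prop:Y0} take the fibres over large $r$ to fibres. Now apply Proposition \ref{prop:unknot}.
\end{proof}

\appendix

\section{Lyapunov functions and invariant measures}

The following is a non-compact version of the argument of \cite{Sullivan}.

\begin{prop}\label{prop:HB}
Let $X$ be a complete vector field on a manifold $\cY$, tangent to the boundary. Let $h$ be a smooth function such that $\{h\le0\}$ is compact. Suppose that $\int h\,d\mu>0$ for every non-zero invariant Radon measure $\mu$ with $h\in L^1(\mu)$. Then $h+Xf>0$ for some $f\in C_c^\infty(\cY)$.
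\end{prop}

\begin{proof}
Suppose not. Let $N_0$ be a compact neighbourhood of $\{h\le0\}$, and let $N_0\subset N_1\subset\cdots$ be a compact exhaustion of $\cY$. In $C(N_n)$, the functions $h+Xf$ with $f$ supported in the interior of $N_n$ form an affine subspace which misses the open cone of positive functions. The Hahn--Banach theorem gives a non-zero positive measure $\mu_n$ on $N_n$ with $\int h\,d\mu_n\le0$ and $\int Xf\,d\mu_n=0$ for all such $f$.

Necessarily $\mu_n(N_0)>0$, and we normalize $\mu_n(N_0)=1$. Then $\int|h|\,d\mu_n\le2\max_{N_0}|h|$. As $h>0$ outside the interior of $N_0$, the masses $\mu_n(N_m)$ are bounded for each $m$. A subsequence therefore converges vaguely to a Radon measure $\mu$ with $\mu(N_0)\ge1$.

The negative part of $h$ has compact support, so $h\in L^1(\mu)$ and $\int h\,d\mu\le0$. Moreover $\int Xf\,d\mu=0$ for all $f\in C_c^\infty(\cY)$. Since $X$ is complete, $\mu$ is invariant. This contradicts the hypothesis.
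\end{proof}

\section{Energy hypersurfaces of mechanical systems}\label{app:mech}

Let $D$ be a closed domain with compact smooth boundary in a $3$-manifold. Choose a Riemannian metric and a function $V$ with regular value $0$ such that $D=\{V\ge0\}$. Put
\[
\cE(D)=\{\eta:|\eta|^2=V\}.
\]
This is the part $E=1$, $T=0$ of the zero set of $\frac12(|\eta|^2-VE^2)$. Primes now refer to this Hamiltonian, so that $T'=V=|\eta|^2$.

If $f$ has compact support and $|\eta|^2+f'>0$, then $\lambda+df$ is a contact form on $\cE(D)$. For small $\varepsilon>0$ we may take
\begin{equation}\label{eq:ftilde}
\tilde f=\varepsilon\chi\,\eta(\nabla V),
\end{equation}
where $\chi$ is a cut-off function equal to $1$ near $\partial D$. Indeed, $\tilde f'=\varepsilon|\nabla V|^2/2>0$ wherever $\eta=0$.

Outside a compact set, radial projection identifies $\cE(D)$ with the spherical cotangent bundle and its canonical contact structure. The metrics, the functions $V$ and, for fixed metric and $V$, the functions $f$ form convex sets. By Gray's theorem, the contact manifold $\cE(D)$ depends only on $D$, up to contactomorphisms that are the identity outside a compact set. If $V$ is bounded below by a positive constant at infinity and the flow is complete, then $\{T+f=0\}$ is a global cross-section. In that case $\cE(D)$ is also the space of orbits in $\R_T\times\cE(D)$.

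\begin{prop}\label{prop:handles}
The contact manifold $\cE(\cX\setminus\TM)$ is contactomorphic to $\Nst$.
\end{prop}

\begin{proof}
\emph{Step 1: one end.} Let $D=\{|x|\ge1\}\subset\R^3$ with the Euclidean metric. Let $V$ be a non-decreasing function of $|x|$ which equals $1$ for large $|x|$. Then $(x\cdot\eta)'=V+\frac12|x|\,dV/d|x|$ has a positive lower bound. So $\{x\cdot\eta=0\}$ is a global cross-section in $\R\times\cE(D)$.

On it, $\eta$ is a covector $\varpi$ on $S^2$, and the equation $|x|^2V=|\varpi|^2$ determines $|x|$ smoothly. The cross-section is thus $\R\times T^*S^2$ with the form $-dT+\lambda$. This is $J^1S^2$, which the hodograph transformation identifies with $ST^*\R^3$ (see \cite{CN1}).

\emph{Step 2: two saddles.} On $\cX$ let $u=m(r)+n(r)\sin^2\theta$. Here $m,n\ge0$ are smooth even functions with compact support, non-increasing for $r\ge0$. We require that $m(0)=2$, $m_{rr}(0)<0$, and $m_r<0$ wherever $r>0$ and $m>0$. We also require that $n(0)=1$, and that $n=0$ wherever $m\le3/2$.

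The critical points of $u$ with $u>0$ lie on $\{r=0\}$. They are the two poles, which are non-degenerate of index one and have value $2$, and the equator, which has value $3$. The set $\{u\le1\}$ consists of two half-cylinders. The set $\{u>5/2\}$ is obtained by rotating a disc in the $(r,\theta)$-strip. By Lemma \ref{lem:TM}, a compactly supported diffeomorphism of $\cX$ takes it to $\TM$.

Give $\cX$ the product metric, and put
\[
\mathcal H=\tfrac12(|\eta|^2+u),\qquad\lambda_\varepsilon=\lambda-\varepsilon\,d\big(\eta(\nabla u)\big).
\]
The derivative of $\mathcal H$ along the Liouville vector field of $\lambda_\varepsilon$ is
\[
|\eta|^2+\tfrac\varepsilon2|\nabla u|^2-\varepsilon\operatorname{Hess}u(\eta,\eta).
\]
For small $\varepsilon$ this is at least a positive multiple of $|\eta|^2+|\nabla u|^2$. Hence $\{1\le2\mathcal H\le5/2\}$ is a Weinstein cobordism from $\cE(\{u\le1\})$ to $\cE(\{u\le5/2\})$. It has exactly two critical points, both of index one. Their stable discs are the two arcs of the axis that join the half-cylinders. Outside a compact set the Liouville field is radial, and the cobordism is trivial.

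The upper boundary of a Weinstein cobordism with critical points on a single level is obtained from the lower boundary by contact surgery along the attaching spheres \cite{Weinstein,CE}. The identification uses a normal form near the stable discs and the Liouville flow elsewhere, so it applies in the presence of trivial ends. By Step 1, the lower boundary consists of two copies of $ST^*\R^3$. Each of the two surgeries joins one copy to the other, and the result is $\Nst$.
\end{proof}

\begin{prop}\label{prop:unknot}
In $\cE(\cX\setminus\TM)$, the fibres of $ST^*\cX$ over large $r$ are Legendrian isotopic to the standard unknot in a Darboux ball.
\end{prop}

\begin{proof}
Put $D=\cX\setminus\TM$. Choose the product metric and $V=1$ at infinity. Near some point of $\partial D$, choose coordinates $(x_1,x_2,x_3)$ centred there and arrange that the metric is Euclidean and $V=x_3$. We regard $\cE(D)$ as the space of orbits.

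Along each orbit $T$ increases strictly, since $T'=V$ vanishes only at isolated times. So for $x$ in the interior of $D$, the orbits through $(T,x)=(0,x)$ form an embedded Legendrian sphere $\Lambda_x$. The interior of $D$ is connected, so these spheres are all isotopic. For large $r$ they are the fibres.

In the coordinate patch we have $x'=\eta$, $\eta_1'=\eta_2'=0$ and $\eta_3'=\frac12$. The set $\{\eta_3=0\}$ is a local cross-section. It has coordinates $(T,x_1,x_2,\eta_1,\eta_2)$ and contact form $-dT+\eta_1dx_1+\eta_2dx_2$. An orbit which starts on it near the origin can return to it only after leaving the patch, and this increases $T$ by a definite amount. So a small box about the origin is a Darboux chart of $\cE(D)$.

Let $x=(0,0,\epsilon)$ with $\epsilon>0$ small. The orbit with initial covector $\eta$, where $|\eta|^2=\epsilon$, reaches the cross-section after time $-2\eta_3$. Hence $\Lambda_x$ lies in the chart, and its Lagrangian projection is
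\[
\eta\longmapsto(-2\eta_3\eta_1,\,-2\eta_3\eta_2,\,\eta_1,\,\eta_2).
\]
This is the Whitney sphere, whose Legendrian lift is the standard unknot.
\end{proof}

\end{document}
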